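\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wt}{\widetilde{W}_{2,R}}

\begin{document}

\title{A short proof of the Fathi--Mikulincer stability estimate for invariant measures of diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fathi and Mikulincer bounded a truncated Wasserstein distance between the invariant measures of two diffusions in terms of integral distances between their coefficients. We give a self-contained proof of about one page, with a smaller constant. It uses H\"older's inequality, one application of It\^o's formula, and the fact that the logarithm lies above its chords. The last fact replaces the comparison theory for logarithmic transport costs, and also yields a sharper form of the estimate.
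\end{abstract}

\section{Introduction}

Consider two diffusions in $\R^d$, driven by one Brownian motion $B_t$:
\begin{equation}\label{eq_sde}
dX_t=a(X_t)\,dt+\sqrt{2\tau(X_t)}\,dB_t,\qquad dY_t=b(Y_t)\,dt+\sqrt{2\sigma(Y_t)}\,dB_t .
\end{equation}
The drifts $a,b$ are vector fields, and $\tau,\sigma$ are fields of positive semi-definite matrices. Let $\mu$ be invariant for the first equation and $\nu$ for the second. How far apart can these measures be when
\[
\beta:=\|a-b\|_{L^1(\nu)}+\|\sqrt{\tau}-\sqrt{\sigma}\|_{L^2(\nu)}
\]
is small?

Motivated by Stein kernels, Fathi and Mikulincer \cite{FM} answered this question for coefficients with only Sobolev-type regularity. Their main theorem bounds the square of a truncated transport distance between $\mu$ and $\nu$ by a quantity of order $\ln\ln(1/\beta)/\ln(1/\beta)$, with no explicit dependence on the dimension. The purpose of this note is to give a simpler proof of that theorem, under the same assumptions.

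\subsection{Background on logarithmic estimates}

When the Lipschitz constant of a vector field is replaced by an integrable function, Gronwall's lemma no longer controls the mean distance between two trajectories. Crippa and De Lellis \cite{CDL} observed that one can still control the mean of its logarithm. The idea was carried over to stochastic equations in \cite{RZ,CJ,LL}, among other works. Seis \cite{Sei} expressed it through a transport problem with logarithmic cost.

To return from the logarithm to an ordinary distance, \cite{FM} follows \cite{Sei}. One splits the product space into three regions, applies Markov's inequality twice, and tunes an auxiliary parameter. Our main observation is that this can be skipped, because the truncated cost is \emph{pointwise} smaller than a multiple of the logarithmic one. Indeed, $r\mapsto\ln(1+r/\beta^2)$ is concave, increasing and zero at the origin. It therefore lies above its chord on $[0,R]$, and above its value at $R$ on $[R,\infty)$. That is,
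\begin{equation}\label{eq_chord}
\min(r,R)\leq R\,\frac{\ln(1+r/\beta^2)}{\ln(1+R/\beta^2)}\qquad\text{for all } r\geq0 \text{ and } R,\beta>0 .
\end{equation}
So it is enough to bound one expectation, which we do directly.

\section{Results}

\subsection{Main result}

We keep the framework of \cite{FM}, where well-posedness is taken as given. Each equation in \eqref{eq_sde} defines a Markov process, and the two can be solved together from a common initial point. We write $\mu_t$ for the law of $X_t$, and $|\cdot|$ for both the Euclidean norm of vectors and the Hilbert--Schmidt norm of matrices. Let $p,q\in[1,\infty]$ be conjugate exponents. The assumptions are those of \cite{FM}, which takes $p\geq2$.

\begin{enumerate}[label={H\arabic*.},ref=H\arabic*]
\item\label{H1} (Lusin--Lipschitz coefficients) For some function $g\geq1$ in $L^{2q}(\mu)$ and all $x,y\in\R^d$,
\[
\max\Big(|a(x)-a(y)|,\ \big|\sqrt{\tau(x)}-\sqrt{\tau(y)}\big|\Big)\leq\big(g(x)+g(y)\big)|x-y| .
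\]
\item\label{H2} (Density and moments) The density $h=d\nu/d\mu$ exists and lies in $L^p(\mu)$. The quantities $m_2(\mu)=(\int|x|^2d\mu)^{1/2}$ and $m_2(\nu)=(\int|x|^2d\nu)^{1/2}$ are finite.
\item\label{H3} (Ergodicity) For some $\kappa,C_H>0$, every initial law $\mu_0$ and every $t\geq0$,
\[
W_2(\mu_t,\mu)\leq C_He^{-\kappa t}\,W_2(\mu_0,\mu).
\]
\end{enumerate}
Set
\[
K:=\|g\|^2_{L^{2q}(\mu)}\|h\|_{L^p(\mu)},\qquad m:=m_2(\mu)+m_2(\nu).
\]
Then $K\geq1$, and taking $t=0$ in \eqref{H3} shows that $C_H\geq1$.

The distance to be estimated is given by
\[
\Wt^2(\nu,\mu):=\inf_\pi\int\min(|x-y|^2,R)\,d\pi ,
\]
with $\pi$ running over the couplings of $\nu$ and $\mu$. It is the quadratic Wasserstein distance for the metric $\min(|x-y|,\sqrt R)$, so it satisfies the triangle inequality \cite[Chapter 6]{Vil}. It is bounded both by $\sqrt R$ and by the usual distance $W_2$.

We assume that $0<\beta<\infty$; see Remark \ref{rmq_zero} for $\beta=0$.

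\begin{thm}[{\cite[Theorem 2.1]{FM}}]\label{thm_main}
Suppose that \eqref{H1}, \eqref{H2} and \eqref{H3} hold. For $R>1$, let
\[
\ell:=\ln\Big(1+\frac R\beta\Big),\qquad T:=\frac{\ln\ell+\ln m+\kappa R}{\kappa}.
\]
Then
\[
\Wt^2(\nu,\mu)\leq\frac R\ell\,\max\big(50\,C_H^2KT,\ 1\big).
\]
\end{thm}

In this notation, the inequality stated in \cite{FM} is
\begin{equation}\label{eq_FM}
\Wt^2(\nu,\mu)\leq100\,C_H^2KRT/\ell .
\end{equation}
Theorem \ref{thm_main} gives it whenever $100\,C_H^2KT\geq1$. As Section \ref{sec_range} shows, \eqref{eq_FM} is false without a lower bound on $T$.

Because \eqref{eq_chord} has no additive error, the same argument gives a further bound. It holds at every truncation level, contains no term $\kappa R$, and depends on $C_H$ only logarithmically.

\begin{thm}\label{thm_sharp}
Under the same assumptions, for every $R>0$ and with $L:=\ln(1+R/\beta^2)$,
\[
\Wt^2(\nu,\mu)\leq\frac{72KR}{\kappa L}\,\ln\Big(1+\frac{\kappa\,C_H^2m^2L}{24KR}\Big).
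\]
\end{thm}

\begin{rmq}\label{rmq_zero}
The proofs remain valid if $\beta$ is replaced by any larger positive number. When $\beta=0$, letting that number tend to zero gives $\mu=\nu$.
\end{rmq}

\subsection{About the range of the parameters}\label{sec_range}

If $m\ell\geq1$, then $T>1$, and Theorem \ref{thm_main} is \eqref{eq_FM} with $50$ in place of $100$. If $m\ell$ is very small, the right side of \eqref{eq_FM} is negative, and this can occur under the assumptions.

For example, take $d=1$, $p=2$, $a(x)=-x$, $b(x)=\beta-x$ and $\tau=\sigma=\beta^2$. Then $\mu=N(0,\beta^2)$ and $\nu=N(\beta,\beta^2)$. The assumptions hold with $g\equiv1$ and $C_H=\kappa=1$, and we have $K=\sqrt e$ and $m=(1+\sqrt2)\beta$. For fixed $R>1$, the number $T$ is positive at $\beta=1$ and tends to $-\infty$ as $\beta\to0$. Since $\mu\neq\nu$, inequality \eqref{eq_FM} fails when $T\leq0$, and by continuity it also fails for some small positive $T$. The maximum in Theorem \ref{thm_main} only serves to correct this degenerate case.

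\subsection{Related works}

The overall plan below is due to Fathi and Mikulincer: start both processes from $\nu$, compare them up to a finite time, and conclude with \eqref{H3}. The logarithmic functional is that of \cite{CDL}, in the quadratic form suited to It\^o's formula that appears in \cite{LL}. Inequality \eqref{eq_chord} is of course elementary, and a chord bound for the logarithm is used in \cite[Remark 2.1]{LL} to compare two logarithmic costs.

The simplification lies in what is no longer needed. The proof in \cite{FM} introduces a logarithmic transport cost and goes through four lemmas. One of them is proved in an appendix and another is imported from \cite{LL}. Here:
\begin{itemize}
\item The logarithmic transport problem disappears, together with the comparison result \cite[Lemma 3.1]{FM} and its parameter. Their place is taken by \eqref{eq_chord}.
\item The densities $d\mu_t/d\mu$ and the monotonicity of their $L^p$ norms are not used. We apply H\"older's inequality once, to the stationary process.
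\item We normalize the coefficients of $X_t-Y_t$ before applying It\^o's formula. A single pointwise bound then handles both drift and noise, and also shows that the stochastic integral is a martingale. This replaces \cite[Lemmas 3.3 and 3.4]{FM}.
\end{itemize}

We are not aware of another proof of the theorem. Among recent related results, Li and Mu \cite{LM} extend the finite-time estimates of \cite{LL} to rougher drifts. Birrell \cite{Bir} obtains linear bounds between invariant measures, for Lipschitz coefficients and bounded perturbations, under ellipticity and a logarithmic Sobolev inequality. Neither covers Theorem \ref{thm_main}.

\section{Proofs of stability bounds}

Throughout, $X_0=Y_0\sim\nu$, so that $Y_t\sim\nu$ for all $t$. Both theorems come from the next estimate by choosing $t$. We first deduce Theorem \ref{thm_main} and then prove the estimate.

\begin{lem}\label{lem_time}
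Under \eqref{H1} and \eqref{H2}, for all $t\geq0$ and $R>0$,
\[
\E\big[\min(|X_t-Y_t|^2,R)\big]\leq\frac{24KRt}{\ln(1+R/\beta^2)} .
\]
\end{lem}

\subsection{Proof of Theorem \ref{thm_main}}

The pair $(Y_t,X_t)$ couples $\nu$ with $\mu_t$, and $W_2(\nu,\mu)\leq m$. Hence Lemma \ref{lem_time} and \eqref{H3} give, for every $t\geq0$,
\begin{equation}\label{eq_master}
\Wt(\nu,\mu)\leq\Wt(\nu,\mu_t)+W_2(\mu_t,\mu)\leq\sqrt{\frac{24KRt}{\ln(1+R/\beta^2)}}+C_H\,m\,e^{-\kappa t}.
\end{equation}

Two cases of the theorem are trivial. If $m\ell<1$, then $\Wt^2(\nu,\mu)\leq\sqrt R\,m\leq R/\ell$. So we may assume that $m\ell\geq1$, which means $T\geq R$. If now $\beta\geq1$, then $\ell\leq R\leq T$, and the claimed bound exceeds $R$.

Otherwise $\ln(1+R/\beta^2)\geq\ell\geq\ln2$, and $me^{-\kappa T}\leq1/\ell\leq2/\sqrt\ell$. Taking $t=T$ in \eqref{eq_master}, and recalling that $C_H,K,R,T\geq1$, we get
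\[
\Wt(\nu,\mu)\leq\sqrt{\frac{24KRT}{\ell}}+\frac{2C_H}{\sqrt\ell}\leq7C_H\sqrt{\frac{KRT}{\ell}} .
\]
Squaring gives the theorem. \qed

\subsubsection{Proof of Lemma \ref{lem_time}}

Let $\bar X$ be the first diffusion started from $\mu$. Weighting its law by $h(\bar X_0)$ gives the law of $X$. Both $\bar X_0$ and $\bar X_s$ have law $\mu$, so by H\"older's inequality
\begin{equation}\label{eq_g}
\E\big[g(X_s)^2\big]=\E\big[h(\bar X_0)\,g(\bar X_s)^2\big]\leq K .
\end{equation}
Since $Y_s$ has the law of $X_0$, also $\E[g(Y_s)^2]\leq K$.

Put $Z_s=X_s-Y_s$ and $\rho_s=\sqrt{\beta^2+|Z_s|^2}$. Then $dZ_s=\rho_s\,(u_s\,ds+\sqrt2\,S_s\,dB_s)$, where
\[
u_s=\frac{a(X_s)-b(Y_s)}{\rho_s},\qquad S_s=\frac{\sqrt{\tau(X_s)}-\sqrt{\sigma(Y_s)}}{\rho_s}.
\]
Add and subtract $a(Y_s)$ and $\sqrt{\tau(Y_s)}$ in the numerators. As $\rho_s\geq\max(|Z_s|,\beta)$, assumption \eqref{H1} yields
\[
|u_s|\leq g(X_s)+g(Y_s)+\frac{|a-b|(Y_s)}{\beta},\qquad
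|S_s|\leq g(X_s)+g(Y_s)+\frac{|\sqrt\tau-\sqrt\sigma|(Y_s)}{\beta}.
\]
Take the $L^1$ norm of the first inequality and the $L^2$ norm of the second. By \eqref{eq_g} and the definition of $\beta$, each is at most $2\sqrt K+1\leq3\sqrt K$. In particular,
\begin{equation}\label{eq_uS}
\E|u_s|\leq3K,\qquad\E|S_s|^2\leq9K .
\end{equation}

With $v_s=Z_s/\rho_s$, It\^o's formula reads
\[
d\ln\rho_s^2=\Big(2\langle v_s,u_s\rangle+2|S_s|^2-4|S_s^{\top}v_s|^2\Big)\,ds+2\sqrt2\,\langle v_s,S_s\,dB_s\rangle .
\]
Because $|v_s|\leq1$, \eqref{eq_uS} shows that the stochastic integral is a square-integrable martingale, and that the drift has mean at most $6K+18K$. Since $\rho_0=\beta$, it follows that
\[
\E\big[\ln(1+|Z_t|^2/\beta^2)\big]\leq24Kt .
\]
The lemma now follows from \eqref{eq_chord} with $r=|Z_t|^2$. \qed

\subsection{Proof of Theorem \ref{thm_sharp}}

Inequality \eqref{eq_master} holds for every $R>0$. Let $A=24KR/L$ and $x=\kappa\,C_H^2m^2/A$. Squaring \eqref{eq_master} gives
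\[
\Wt^2(\nu,\mu)\leq2At+2C_H^2m^2e^{-2\kappa t}=\frac A\kappa\Big(2\kappa t+2xe^{-2\kappa t}\Big).
\]
Choose $2\kappa t=\ln(1+x)$. Since $x/(1+x)\leq\ln(1+x)$, the right side is at most $\frac{3A}{\kappa}\ln(1+x)$, which is the claim. \qed

\end{document}
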